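\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\<{\langle}
\def\>{\rangle}
\def\e{\epsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\z{\zeta}
\def\orb{\mathrm{orb}}
\begin{document}

\begin{center}
{\Large\bf A holomorphic vertex operator algebra of central charge 56 with two primary vectors of weight two}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a strongly rational holomorphic vertex operator algebra $V$ of central charge $56$ with $V_1=0$ and $\dim V_2=3$. It is an orbifold of a lattice vertex operator algebra by a group $3^7{:}(2^3{:}7)$, which is defined by two ternary codes on the edges of the complete graph on eight vertices. We also prove that $V$ has an automorphism of order three whose fixed points have no Virasoro primary vector of weight one or two. An extremal vertex operator algebra of central charge $56$ would have $\dim V_2=1$, and its existence is not decided here.
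\end{abstract}

\section{Introduction}

Let $V$ be a holomorphic vertex operator algebra (VOA) of central charge $c>0$. Modular invariance forces $V$ to contain a Virasoro primary vector of positive weight at most $[c/24]+1$. H\"ohn \cite{H} called $V$ \emph{extremal} if there is none of smaller positive weight. The moonshine module \cite{FLM} is the best known example, and Witten \cite{W} related such VOAs to three-dimensional gravity. Examples with $c\le 40$ are given in \cite{H}. For $48\le c\le 64$, extremality means that $V_1=0$ and $V_2=\C\omega$. Lin and Pei \cite{LP} showed that a conjectural relation with topological modular forms would exclude $c=48$. Their obstruction does not exclude the next value, $c=56$.

Orbifolds are the main source of holomorphic VOAs with few vectors of low weight. The classical $\Z_2$-orbifold of an extremal lattice of rank $56$ has $\dim V_2=1596$. The work closest to ours is that of Gem\"unden and Keller \cite{GK1,GK2}, who studied cyclic and non-abelian orbifolds of extremal lattices of ranks $48$ and $72$. Keller, Roberts and Roberts \cite{KRR} considered extraspecial groups acting on Barnes--Wall lattices, and Ji and Tian \cite{JT} gave further orbifold theories with large gaps. Dong, Ren and Wang \cite{DRW} obtained holomorphic VOAs with $V_1=0$ and $\dim V_2=m$ in central charge $3456m$. We have not found a published example with a comparably small $V_2$ in central charge $56$.

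In this paper we prove the following.

\begin{thm}\label{main}
There is a strongly rational holomorphic VOA $V$ of central charge $56$ with
$$\ch V=q^{-7/3}\,(1+3q^2+7403272\,q^3+\cdots).$$
Thus $V_1=0$, and the primary vectors of weight two span a plane.
\end{thm}

\begin{thm}\label{main2}
The VOA $V$ has an automorphism $y$ of order three such that $V^{\<y\>}_1=0$ and $V^{\<y\>}_2=\C\omega$. The subalgebra $V^{\<y\>}$ is strongly rational and has nine irreducible modules.
\end{thm}

These results fall short of an extremal VOA. The algebra $V$ is holomorphic but has two primary vectors too many, while $V^{\<y\>}$ has the extremal spectrum in weights at most two but is not holomorphic. Remark \ref{last} shows where the method stops.

We start from a lattice with many roots, namely an overlattice of $A_2^{28}$. Each factor $V_{A_2}$ carries a group $3^2\subset PSL_3(\C)$ whose only invariants of weight one or two are the multiples of the conformal vector. A suitable subgroup $3^7\subset(3^2)^{28}$ has the same effect on all the factors at once, and its twisted modules have weights greater than two. The affine group of $\F_8$ then permutes the $28$ remaining conformal vectors transitively. The configuration is modelled on the seven-dimensional representation of the Ree group ${}^2G_2(3)$, but no property of that group is used. All computations are done by hand.

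Section 2 collects the results on orbifolds and twisted modules that we need. The two codes are introduced in Section 3, and they are used in Section 4 to define a lattice VOA and a group $G$ acting on it. In Section 5 we bound the weights of the twisted modules. In Section 6 we show that the anomaly of $G$ vanishes. Theorems \ref{main} and \ref{main2} are proved in Section 7.

\section{Preliminaries}

In this section we recall holomorphic orbifolds and the twisted modules of tensor powers of $V_{A_2}$. A VOA is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. We put $\e=e^{2\pi i/3}$.

Let $W$ be a strongly rational holomorphic VOA and $G$ a finite solvable group of automorphisms. For $g\in G$ there is a unique irreducible $g$-twisted module $W(g)$, and we denote its lowest weight by $\rho_g$. Every automorphism $h$ commuting with $g$ is \emph{implemented} on $W(g)$ by an operator $\phi(h)$, unique up to a scalar, such that $\phi(h)Y(v,x)\phi(h)^{-1}=Y(hv,x)$. The following theorem combines results of \cite{Mi,CM,DLM,DRX,Ki,DNR,EMS,Os,Da,HKL}; see also \cite{EG} and \cite[Section 3]{DRW}.

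\begin{thm}\label{orb}
Assume that $\rho_g>0$ for all $g\ne1$.

(1) $W^G$ is strongly rational. The isotypic components of the modules $W(g)$ under the projective actions of $C_G(g)$, with $g$ running over representatives of the conjugacy classes, give all irreducible $W^G$-modules, and distinct components give inequivalent modules.

(2) The module category of $W^G$ is $\mathcal Z(\mathrm{Vec}_G^\alpha)$ for a class $\alpha\in H^3(G,\C^\times)$, called the anomaly. The anomaly is compatible with restriction to subgroups. If $g$ has order $n$, then $\rho_g\in\frac1{n^2}\Z$, and $\alpha$ is trivial on $\<g\>$ if and only if $\rho_g\in\frac1n\Z$.

(3) If $\alpha$ is trivial, the operators $\phi(h)$ can be normalized to linear representations of the groups $C_G(g)$ in such a way that
$$W^{\orb}=\bigoplus_{[g]}W(g)^{C_G(g)}$$
is a strongly rational holomorphic VOA extending $W^G$. With this normalization, $\phi(g)$ is the identity on the vectors of integral weight in $W(g)$.

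(4) If also $H^2(G,\C^\times)=0$, then $W^{\orb}$ is, up to isomorphism of extensions, the only holomorphic extension of $W^G$ that shares no irreducible $W^G$-module with $W$ except $W^G$.
\end{thm}

\begin{lem}\label{ext}
In the situation of Theorem \ref{orb} (4), let $n\in\Aut(W)$ normalize $G$. Then $n|_{W^G}$ extends to an automorphism of $W^{\orb}$. If $n$ commutes with $g\in G$, then
$$\phi(n)\phi(h)\phi(n)^{-1}=\phi(nhn^{-1})\qquad(h\in C_G(g))$$
on $W(g)$, and the extension acts on $W(g)^{C_G(g)}$ as a multiple of $\phi(n)$.
\end{lem}

\begin{proof}
Twisting the extension $W^{\orb}$ by $n$ preserves the property in Theorem \ref{orb} (4). This gives the first assertion.

The two sides of the displayed formula differ by a linear character $\kappa$ of $C_G(g)$. Hence $\phi(n)$ identifies a twist of $W(g)^{C_G(g)}$ by $n$ with an eigenspace of $C_G(g)$ in $W(g)$, which is the fixed space only if $\kappa=1$. Since $n$ extends, this twist is a summand of $W^{\orb}$. So $\kappa=1$ by Theorem \ref{orb} (1). The last assertion is Schur's lemma.
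\end{proof}

We next consider $V_{A_2}$, which is the level one affine VOA of $\mathfrak{sl}_3$. Its irreducible modules $M_j$, $j\in\F_3$, have lowest weights $0,\frac13,\frac13$. Its automorphism group is $PSL_3(\C)\rtimes\<\s\>$, where $\s(x)=-x^T$ on $\mathfrak{sl}_3$, and $\s$ interchanges $M_1$ and $M_2$. Let $X$ be a cyclic permutation matrix and $Z=\mathrm{diag}(1,\e,\e^2)$. We identify $(a,b)\in\F_3^2$ with the image of $X^aZ^b$ in $PSL_3(\C)$. Conjugation by $\s$ sends $(a,b)$ to $(a,-b)$. Conjugation by a transposition matrix is an inner involution that commutes with $\s$ and acts as $-1$ on $\F_3^2$.

\begin{lem}\label{A2}
(1) The $\F_3^2$-module $\mathfrak{sl}_3$ is the sum of the eight nontrivial characters. The invariants of $\F_3^2$ in $(V_{A_2})_2$ are the multiples of the conformal vector.

(2) If $0\ne(a,b)\in\F_3^2$, the weights of every $(a,b)$-twisted module lie in $\frac19+\frac13\Z_{\ge0}$.

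(3) There is a unique irreducible $\s$-twisted module. Its lowest weight is $\frac18$ and its top level is two-dimensional. The automorphism $X$ is implemented on it by an operator with eigenvalues $\e,\e^{-1}$ on the top level.

(4) The weights of every $X^a\s$-twisted module are at least $\frac1{16}$.
\end{lem}

\begin{proof}
(1) The matrices $X^aZ^b$ with $(a,b)\ne0$ form a basis of eigenvectors of $\mathfrak{sl}_3$. Moreover $(V_{A_2})_2\cong\C\oplus\mathfrak{sl}_3\oplus\mathfrak{sl}_3$.

For the other parts we use the description of twisted modules of lattice VOAs in \cite{FLM,DL,BK}.

(2) The element $(a,b)$ is conjugate to $\exp(2\pi i\varrho/3)$, where $\varrho$ is the Weyl vector. The weights lie in the sets $\frac12|\mu+\varrho/3|^2+\Z_{\ge0}$ with $\mu\in A_2^*$. They are nonnegative and congruent to $\frac19$ modulo $\frac13\Z$.

(3) The automorphism $\s$ is a lift of the isometry $-1$ of $A_2$. The fixed Lie algebra $\mathfrak{so}_3$ acts on the top level by its two-dimensional irreducible representation, and $X$ is a rotation of order three.

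(4) The automorphism $X^a\s$ acts as a reflection on the centralizer of $X$ in $\mathfrak{sl}_3$, which is a Cartan subalgebra. The eigenvalue $-1$ contributes $\frac1{16}$ to every weight, and all other contributions are nonnegative.
\end{proof}

Finally, let $g$ be an automorphism of finite order of $V_{A_2}^{\otimes n}$ that permutes the tensor factors. By \cite{BDM}, an irreducible $g$-twisted module is a tensor product of modules indexed by the cycles of $g$. For a cycle of length $k$, let $h$ be the automorphism that $g^k$ induces on one factor in the cycle. The corresponding module is built on an irreducible $h$-twisted $V_{A_2}$-module, and a vector of weight $w$ in that module acquires the weight
\begin{equation}\label{cycle}
\frac wk+\frac1{12}\Big(k-\frac1k\Big).
\end{equation}

\section{Two ternary codes}

In this section we define two codes whose coordinates are the $28$ edges of the complete graph with vertex set $\F_8$.

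Fix $\z\in\F_8$ with $\z^3=\z+1$, and put
$$A=\{\z,\z^2,\z^4\},\qquad B=1+A=\{\z^3,\z^6,\z^5\}.$$
The elements of trace zero are those of $A\cup\{0\}$. We regard $\F_8^\times$ as the Fano plane, whose lines are the sets $A/d$ for $d\in\F_8^\times$. Since $B=A^{-1}$, every pair of points lies in exactly one set $A/d$ and in exactly one set $B/d$. The sets $B/d$ are not lines. Let $\chi_\l(p)=(-1)^{\Tr(\l p)}$. The \emph{direction} of the edge $\{p,q\}$ is $p+q$, so there are four edges in each of the seven directions.

Let $\mathcal P$ be the space of functions $c=(a,b)$ from ordered pairs of distinct vertices to $\F_3^2$ such that $a$ is symmetric and $b$ is antisymmetric. Let $\mathcal Q\cong\F_3^{28}$ be the space of antisymmetric functions to $\F_3$, with the form $(\gamma,\gamma')=\sum_{\{p,q\}}\gamma(p,q)\gamma'(p,q)$. The \emph{weight} of an element of $\mathcal P$ or $\mathcal Q$ is the number of edges on which it is nonzero. For $c,c'\in\mathcal P$ we put $c\wedge c'=ab'-a'b\in\mathcal Q$.

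Define $v:\F_8^\times\to\F_3^2$ by $v=(1,0)$ on $A$, $v=(0,1)$ on $B$ and $v(1)=(0,0)$. Set
$$e_\l(p,q)=\chi_\l(p)\,v(\l(p+q))\quad(\l\in\F_8^\times),\qquad e_0(p,q)=(1,0).$$
These functions lie in $\mathcal P$. Let
$$C=\bigoplus_{\l\ne0}\F_3e_\l,\qquad D=C\oplus\F_3e_0.$$
Let $T=E\rtimes\F_8^\times$ be the affine group of $\F_8$, where $E\cong 2^3$ is the group of translations. The group $E$ acts on $e_\l$ by the character $\chi_\l$, and $\F_8^\times$ permutes the $e_\l$ with $\l\ne0$ regularly. The Frobenius map sends $e_\l$ to $e_{\l^2}$.

\begin{lem}\label{codeC}
(1) Each $e_\l$ with $\l\neq0$ has weight $24$.

(2) For any two distinct edges, the evaluation map $C\to\F_3^2\oplus\F_3^2$ is onto.

(3) Every nonzero element of $C$ has weight at least $19$.
\end{lem}

\begin{proof}
(1) The function $e_\l$ vanishes exactly in the direction $1/\l$.

Now let $c=\sum c_\l e_\l$. For a direction $d$, define three vectors in $\F_3^A$ by
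$$u_d=(c_{x/d})_{x\in A},\qquad u'_d=(c_{(1+x)/d})_{x\in A},\qquad \eta(p)=(\chi_{x/d}(p))_{x\in A}.$$
Then
\begin{equation}\label{value}
c(p,p+d)=\big(u_d\cdot\eta(p),\ \chi_{1/d}(p)\,u'_d\cdot\eta(p)\big).
\end{equation}
On the four edges of direction $d$, the vector $\eta(p)$ runs through the four sign vectors with product $1$. Any two of these are linearly independent. A vector of weight $1$, $2$, $3$ is orthogonal to exactly $0$, $2$, $1$ of them, respectively.

(2) For two edges of the same direction, the claim follows from (\ref{value}). For one edge of direction $d$, a nonzero linear combination of the two coordinate functionals involves exactly the $c_\l$ with $\l$ in one of the sets $A/d$, $B/d$, $(A\cup B)/d$. These $21$ sets are distinct. So there is no linear relation between the functionals of two edges of different directions.

(3) Let $S=\{\l\mid c_\l\ne0\}$, and let $n_d$ be the number of edges of direction $d$ on which $c$ vanishes. We show that $\sum_dn_d\le9$. By (1) we may assume that $|S|\ge2$. Then $(u_d,u'_d)\ne0$, so $n_d\le2$. Also $n_d=0$ if $u_d$ or $u'_d$ has weight one.

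If $n_d=2$, then $u_d$ and $u'_d$ are multiples of a single vector of weight two. In that case $S\setminus\{1/d\}$ is a pair contained in $A/d$ or in $B/d$, or it is the complement of a line through $1/d$. This happens for at most two directions if $|S|=2$, for at most one if $|S|=5$, and for none if $|S|\ge6$. In these cases $\sum n_d\le9$.

Suppose that $|S|=3$. The three directions with $1/d\in S$ contribute at most $6$. For the others, $n_d=0$ unless $S=A/d$ or $S=B/d$. This exception occurs at most once, and then $n_d=1$. So $\sum n_d\le7$.

Suppose that $|S|=4$. We may assume that some $n_d$ equals $2$, so that $S$ is the complement of a line $\ell$. The three directions with $1/d\in\ell$ contribute at most $6$. Let $1/d\in S$. If $A/d\ne\ell$, then $S$ meets $A/d$ in two points and $B/d$ in one, so $n_d=0$. If $A/d=\ell$, then $n_d=1$. Again $\sum n_d\le 7$.
\end{proof}

We turn to the second code. Write functions on the set $\{1,\z^3,\z^5,\z^6\}$ of elements of trace one as vectors in this order, and extend them by zero to $\F_8^\times$. The vectors
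$$w_1=(1,1,-1,0),\quad w_2=(1,-1,0,1),\quad w_4=(1,0,1,-1),\quad w_0=(0,1,1,1)$$
satisfy $w_4=-w_1-w_2$ and $w_0=w_2-w_1$. They span a copy $\mathcal T$ of the tetracode, which is self-dual and has all nonzero words of weight three. For $\nu\in\F_8^\times$ and $w\in\mathcal T$, put
$$\gamma_{\nu,w}(p,q)=\chi_\nu(p)\,w(\nu(p+q)).$$
Let $\Gamma\subset\mathcal Q$ be the span of these functions.

\begin{lem}\label{codeG}
(1) The code $\Gamma$ is spanned by the elements $c\wedge c'$ with $c,c'\in C$, and it contains $c\wedge c'$ for all $c,c'\in D$. In particular it is invariant under $T$ and the Frobenius map.

(2) The code $\Gamma$ is self-dual, and its nonzero words have weight at least $9$.
\end{lem}

\begin{proof}
(1) Every pair of distinct elements of $\F_8^\times$ has the form $\{\nu\theta,\nu(1+\theta)\}$ with $\theta=\z^k$ and $k\in\{1,2,4\}$. The function $x\mapsto\det\big(v(\theta x),v((1+\theta)x)\big)$ vanishes if $\Tr x=0$. Evaluating it at $1,\z^3,\z^5,\z^6$ gives $w_k$. Therefore
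$$e_{\nu\theta}\wedge e_{\nu(1+\theta)}=\gamma_{\nu,w_k}.$$
In the same way, $e_0\wedge e_\nu=\gamma_{\nu,w_0}$.

(2) Write $\gamma=\sum_\nu\gamma_{\nu,w^\nu}$, and consider the $7\times7$ matrix with entries $m_{\nu,d}=w^\nu(\nu d)$. Each nonzero row has exactly three nonzero entries. Column $d$ is supported off the line $A/d$, and
$$\gamma(p,p+d)=\sum_{\nu\notin A/d}m_{\nu,d}\,\chi_\nu(p).$$
So the restriction of $\gamma$ to direction $d$ is the image of column $d$ under a Hadamard matrix of order four. This matrix is an isometry of $\F_3^4$. Hence $\dim\Gamma=14$ and $(\gamma,\gamma)=\sum_\nu w^\nu\cdot w^\nu=0$, and $\Gamma$ is self-dual.

An isometry preserves weights modulo three. Thus a column with $1$, $2$, $3$, $4$ nonzero entries contributes $4$, $2$, $3$ and at least $1$ to the weight of $\gamma$, respectively. Let $r$ be the number of nonzero rows, and let $f_j$ be the number of columns with exactly $j$ nonzero entries. Then the weight of $\gamma$ is at least $3(r-f_4+f_1)$.

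If column $d$ has four nonzero entries, all zero rows are indexed by points of the line $A/d$. So $f_4\le3$ if $r=6$, $f_4\le1$ if $r=4,5$, and $f_4=0$ if $r\le3$. This settles the cases $3\le r\le6$. If $r=7$, there are $21$ nonzero entries, so either $f_4\le4$, or $f_4=5$ and $f_1=1$. If $r=2$, the two rows share at most two columns, so $f_1\ge2$. If $r=1$, then $f_1=3$. In all cases $r-f_4+f_1\ge3$.
\end{proof}

\section{The lattice VOA and the group $G$}

In this section we lift the groups $D$ and $T$ to automorphisms of a holomorphic lattice VOA.

Let $\mathfrak g\cong\mathfrak{sl}_3^{28}$ be the Lie algebra of functions $x$ from ordered pairs of distinct vertices to $\mathfrak{sl}_3$ such that $x(q,p)=\s x(p,q)$. Let $R\cong V_{A_2}^{\otimes28}$ be its level one affine VOA. Permutations of $\F_8$ act on $\mathfrak g$ and on $R$. A permutation that reverses an edge acts on the corresponding tensor factor by $\s$. Since $\s$ sends $(a,b)$ to $(a,-b)$, the group $\mathcal P$ acts on $R$ by inner automorphisms. Let $\bar z$ be the inner involution of $R$ given by the same transposition matrix on every edge. It commutes with the permutations and acts as $-1$ on $\mathcal P$.

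The irreducible $R$-modules are the modules $M_\gamma=\bigotimes M_{\gamma(p,q)}$ for $\gamma\in\mathcal Q$. As $\Gamma$ is self-dual, it is the glue code of an even unimodular lattice $L\supset A_2^{28}$. We put
$$W=V_L=\bigoplus_{\gamma\in\Gamma}M_\gamma .$$
This is a holomorphic VOA of central charge $56$ and a simple current extension of $R$. By \cite[Theorem 3.3]{Sh}, an automorphism of $R$ extends to $W$ if it preserves $\Gamma$. The automorphisms of $W$ that are trivial on $R$ form the group $N=\Hom(\Gamma,\C^\times)\cong3^{14}$. We write $\bar g$ for the restriction of $g$ to $R$.

\begin{prop}\label{lift}
The group $D\rtimes(T\times\<\bar z\>)$ lifts isomorphically to a subgroup $D\rtimes(T\times\<z\>)$ of $\Aut(W)$. The Frobenius map has a lift $f\in\Aut(W)$ that normalizes $C$ and $T$.
\end{prop}

\begin{proof}
The order of $T\times\<\bar z\>$ is prime to three. By the Schur--Zassenhaus theorem it has a lift $T\times\<z\>$, and all lifts are conjugate under $N$. A lift of the Frobenius map can therefore be multiplied by an element of $N$ to give a lift $f$ that normalizes $T\times\<z\>$. Then $f$ normalizes $T$ and commutes with $z$.

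Let $\tilde D$ be the preimage of $D$. The elements of $\tilde D$ and $z$ preserve every $M_\gamma$, so they centralize $N$. Lift $c,c'\in D$ to $SL_3(\C)^{28}$, which acts on $W$ by inner automorphisms. The commutator of the lifts acts on $M_\gamma$ by the scalar $\e^{\pm(c\wedge c',\gamma)}$, and this is $1$ by Lemma \ref{codeG}. So $\tilde D$ is an abelian $3$-group.

The involution $z$ centralizes $N$ and inverts $\tilde D/N$. Hence the elements of $\tilde D$ inverted by $z$ form a complement of $N$. This complement is normalized by $T$, $z$ and $f$, and it is the required lift of $D$.
\end{proof}

From now on we identify these groups with their lifts, and we set
$$G=C\rtimes T.$$
This is a solvable group of order $3^7\cdot56$. The automorphism $e_0$ centralizes $G$, and $z$ and $f$ normalize $G$.

\begin{prop}\label{untw}
We have $W^G_1=0$ and $W^G_2=\C\omega$.
\end{prop}

\begin{proof}
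By Lemma \ref{codeG}, the module $M_\gamma$ has lowest weight at least $9/3=3$ for $0\ne\gamma\in\Gamma$. So $W_n=R_n$ for $n\le2$.

By Lemmas \ref{A2} (1) and \ref{codeC} (2), the group $C$ has no invariants in the copy of $\mathfrak{sl}_3$ on one edge. It also has none in the tensor product of the copies on two distinct edges. Thus $W^C_1=0$, and $W_2^C$ is spanned by the conformal vectors of the $28$ tensor factors. The group $T$ permutes these vectors transitively.
\end{proof}

\section{Twisted modules}

In this section we show that only the involutions of $G$ have twisted modules with vectors of weight at most two, and we describe these vectors.

Let $t\in E$ be the translation by $1$, and let $K\subset E$ consist of the translations by elements of trace zero. Then $E=\<t\>\times K$. The element $t$ reverses the four edges $(p,p+1)$, $p\in K$, and it interchanges the other edges in twelve pairs. Its centralizer is
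$$C_G(t)=C^t\rtimes E,\qquad C^t=\bigoplus_{\l\in A}\F_3e_\l .$$

\begin{prop}\label{heavy}
If $1\ne g\in G$ is not conjugate to $t$, then $\rho_g>2$.
\end{prop}

\begin{proof}
The module $W(g)$ is a $\bar g$-twisted $R$-module, so we can bound its weights by (\ref{cycle}) and Lemma \ref{A2}. The image of $g$ in $T$ has order $1$, $7$ or $2$.

In the first case $g\in C$, and $\rho_g\ge\frac{19}9$ by Lemma \ref{codeC} (3).

In the second case $g$ permutes the edges in four cycles of length seven, and $\rho_g\ge4\cdot\frac47=\frac{16}7$.

In the third case $g$ is conjugate to $ct$ for some nonzero $c\in C^t$. Since $c$ has weight at least $19$, it is nonzero on at least eight of the twelve pairs of edges. On such a pair, $g^2=c^2$ acts on each factor by a nonzero element of $\F_3^2$. On each of the four reversed edges, $g$ acts by some $X^a\s$. Hence
$$\rho_g\ge12\cdot\frac18+8\cdot\frac1{18}+4\cdot\frac1{16}=\frac{79}{36}>2.\qedhere$$
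\end{proof}

By (\ref{cycle}), there is exactly one irreducible $\bar t$-twisted $R$-module $P$ with a vector of weight at most two. It is built from $M_0$ on each of the twelve pairs and from the $\s$-twisted module on each reversed edge. Its lowest weight is $\frac{12}8+\frac48=2$, and its top level is
$$H=\bigotimes_{p\in K}\C^2 .$$

\begin{lem}\label{top}
We have $\rho_t=2$ and $W(t)_2=H$.
\end{lem}

\begin{proof}
Use the Cartan subalgebra of diagonal matrices, on which $\s$ acts as $-1$. Then $t$ is a lift of an isometry $\tau$ of $L$ whose $(-1)$-eigenspace has dimension $24+8=32$.

The eigenvalues of $t$ on the vectors $e^\beta$, $\beta\in L^\tau$, define a homomorphism $L^\tau\to\{\pm1\}$. It is trivial on $(A_2^{28})^\tau$, because $t$ just interchanges tensor factors on the twelve pairs. This sublattice has odd index, so the homomorphism is trivial and $t$ is a standard lift.

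By \cite{DL,BK} (see also \cite[Theorem 7.6]{EMS}), it follows that $\rho_t=32/16=2$ and
$$(\dim W(t)_2)^2=|L_-/(1-\tau)L|,\qquad L_-=\{\beta\in L\mid\tau\beta=-\beta\}.$$
The group $L_-/(1-\tau)L$ is killed by $2$. Since $A_2^{28}$ has odd index in $L$, we may compute this group for $A_2^{28}$ instead, and we obtain $(A_2/2A_2)^4$. Thus $\dim W(t)_2=16$, so $P$ occurs in $W(t)$ exactly once.
\end{proof}

\section{Vanishing of the anomaly}

In this section we verify the cohomological hypotheses of Theorem \ref{orb}. The Sylow subgroups of $G$ are $C$, $E$ and $\F_8^\times$.

\begin{prop}\label{anomaly}
The anomaly $\alpha$ of $G$ on $W$ is trivial, and $H^2(G,\C^\times)=0$.
\end{prop}

\begin{proof}
It suffices to show that $\alpha$ is trivial on each Sylow subgroup.

Let $g$ have order seven. By (\ref{cycle}), $\rho_g\in\frac{16}7+\frac1{21}\Z$. We also have $\rho_g\in\frac1{49}\Z$. Hence $\rho_g\in\frac17\Z$, and $\alpha$ is trivial on $\<g\>$.

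Next consider $E$. The map $H^3(E,\F_2)\to H^3(E,\C^\times)$ is onto. Its source is the space of cubic forms in three variables $x_1,x_2,x_3$, and its kernel is spanned by the forms $x_i^2x_j+x_ix_j^2$. These span exactly the cubic forms that vanish as functions on $E$. So a class in $H^3(E,\C^\times)$ is determined by its restrictions to the subgroups of order two. These restrictions of $\alpha$ are trivial by Lemma \ref{top}.

Finally consider $C$. The restriction $\alpha|_C$ comes from the anomaly of $C\rtimes(T\times\<z\>)$, so it is invariant under $z$ and $E$. The group $H^3(C,\C^\times)\cong H^4(C,\Z)$ contains the space $S^2C^*$ of quadratic forms, with quotient $\Lambda^3C^*$. The element $z$ acts as $+1$ on the former and as $-1$ on the latter. Thus $\alpha|_C$ is a quadratic form.

The group $E$ acts on the $e_\l$ by distinct characters, so this form is diagonal in the basis $\{e_\l\}$. By Lemmas \ref{codeC} (1) and \ref{A2} (2),
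$$\rho_{e_\l}\in\tfrac{24}9+\tfrac13\Z=\tfrac13\Z .$$
So the form vanishes on each $\<e_\l\>$, and it is zero.

For the second assertion, $H^2(C,\C^\times)\cong\Lambda^2C^*$ has no $E$-invariants, again because the characters $\chi_\l$ are distinct. The group $H^2(E,\C^\times)\cong\Lambda^2E^*$ has no $\F_8^\times$-invariants. The third Sylow subgroup is cyclic.
\end{proof}

\section{The orbifold}

By Propositions \ref{heavy} and \ref{anomaly} and Lemma \ref{top}, all parts of Theorem \ref{orb} apply. We set $V=W^{\orb}$. By Propositions \ref{untw} and \ref{heavy},
\begin{equation}\label{V2}
V_1=0,\qquad V_2=\C\omega\oplus H^{C_G(t)} .
\end{equation}
It remains to determine the action of $C_G(t)$ on $H$.

In each factor of $H$, choose a basis $v_{+1},v_{-1}$ such that $X$ acts on $v_{\pm1}$ by $\e^{\pm1}$, as in Lemma \ref{A2} (3). For $s\in\{\pm1\}^K$ put $v_s=\bigotimes_{p\in K}v_{s(p)}$. Let $v^+$ and $v^-$ be the two vectors $v_s$ with $s$ constant.

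\begin{prop}\label{two}
We have $H^{C_G(t)}=\C v^+\oplus\C v^-$.
\end{prop}

\begin{proof}
On the irreducible twisted $R$-module $P$, an operator implementing a given automorphism is unique up to a scalar. The factors of $P$ on the twelve pairs have one-dimensional top levels. An element $c=(a,b)\in C^t$ acts on the edge $(p,p+1)$ by $X^{a(p,p+1)}$, and $K$ permutes these four oriented edges regularly. Hence there are linear characters $\kappa$ of $C^t$ and $\mu$ of $K$ such that, on $H$,
\begin{equation}\label{action}
\phi(c)v_s=\kappa(c)\,\e^{\sum_ps(p)a(p,p+1)}\,v_s,\qquad\phi(k)=\mu(k)\pi(k),
\end{equation}
where $\pi$ is the action of $K$ by permuting the tensor factors. Also $\phi(t)=1$ on $H$.

Conjugating the first formula by $\phi(k)$ shows that $\kappa$ is $K$-invariant. The characters $\chi_\l$ with $\l\in A$ restrict to the three nontrivial characters of $K$. Therefore $\kappa=1$.

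For $c=e_\l$ with $\l\in A$ we have $a(p,p+1)=\chi_\l(p)$. So $v_s$ is fixed by $C^t$ if and only if $s$ is orthogonal in $\F_3^K$ to the three nontrivial characters of $K$. This means that $s$ is constant. Thus $H^{C^t}=\C v^+\oplus\C v^-$, and $K$ acts on this plane by $\mu$.

The automorphism $f$ normalizes $G$ and commutes with $t$. It permutes the three nonidentity elements of $K$ cyclically. By Lemma \ref{ext}, the corresponding operators $\phi(k)$ are conjugate, so they have the same trace on $H$. By (\ref{action}) this trace is $4\mu(k)$. So $\mu$ takes the same value on the three nonidentity elements of $K$. Their product is the identity, and hence $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{V2}) and Proposition \ref{two}, $V_1=0$ and $\dim V_2=3$. The character of a holomorphic VOA of central charge $56$ is $j^{1/3}$ times a monic quadratic polynomial in $j$ \cite{Z,H}, so it is determined by these two dimensions. With
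$$j^{1/3}=q^{-1/3}(1+248q+4124q^2+34752q^3+\cdots)$$
and $J=j-744$, we find
$$\ch V=j^{1/3}(J^2-248J-336385)=q^{-7/3}(1+3q^2+7403272q^3+\cdots).$$
Since $V_1=0$, the primary vectors of weight two form the kernel of $L(2)$ on $V_2$. This kernel is a complement of $\C\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{ext}, the restriction of $e_0$ to $W^G$ extends to $V$. The automorphisms of $V$ that are trivial on $W^G$ form the group $\Hom(G,\C^\times)$, of order seven. So we can choose an extension $y$ with $y^3=1$.

The automorphism $e_0$ acts by $X$ on every edge. By Lemma \ref{ext}, $y$ acts on $v^\pm$ by $\delta\e^{\pm4}=\delta\e^{\pm1}$ for some scalar $\delta$, and $\delta^3=1$. The plane $\C v^+\oplus\C v^-$ is the orthogonal complement of $\omega$ in $V_2$ for the invariant bilinear form, which is nondegenerate and preserved by $y$. So the determinant $\delta^2$ of $y$ on this plane is $\pm1$, and it follows that $\delta=1$.

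Thus $y$ has order three and $V_2^{\<y\>}=\C\omega$. The fixed point subalgebra of a holomorphic VOA under a group of order three is strongly rational and has nine irreducible modules \cite{CM,EMS}.
\end{proof}

\begin{rem}\label{last}\rm
Replacing $G$ by $G\times\<e_0\>$ would remove $v^+$ and $v^-$. However, $e_0$ is nonzero on all $28$ edges, so $\rho_{e_0}\in\frac{28}9+\frac13\Z$ by Lemma \ref{A2} (2). By Theorem \ref{orb} (2), the larger group has a nontrivial anomaly. For this reason the construction does not give an extremal VOA.
\end{rem}

\end{document}
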